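# C\*-envelopes of tensor products by functional calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Hamana and Blecher–Royce that C\*-envelopes commute with minimal tensor products. It uses continuous functional calculus and the C\*-identity. It needs no boundary representations, injective envelopes or reduction to the unital case, and it shows that only one factor needs an approximate identity. An independent final section gives short proofs of the Blecher–Royce theorems on extensions.

## 1. Introduction

Ideals are closed and two-sided, and *cai* means contractive two-sided approximate identity. We write $\odot$ for the algebraic tensor product and $\otimes$ for the minimal (spatial) one.

A *C\*-cover* of an operator algebra $A$ is a C\*-algebra generated by a completely isometric homomorphic copy of $A$. For an operator system, the embedding is instead a unital complete isometry. The *C\*-envelope* $C^*_e(A)$ is the cover onto which every cover maps by a \*-homomorphism fixing $A$. It exists by [H1] and [BLM, §4.3], and we use nothing about it beyond this definition.

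**Theorem A.** *Let $A$ and $B$ be two operator systems, or two operator algebras of which at least one has a cai. Then, canonically,*
$$C^*_e(A\otimes B)=C^*_e(A)\otimes C^*_e(B).$$

### Previous results

- **Hamana** proved the unital case in his work on injective envelopes and monotone complete tensor products [H2, Theorem 6.8]. I rely on [BR] for this attribution.
- **Blecher and Royce** [BR, Theorem 2.10] proved the theorem for operator systems and for two algebras that both have a cai. Their unital argument uses the Dritschel–McCullough theorem [DM], the injective envelope and multiplicative domains. Their nonunital case also needs a characterization of completely essential ideals [BR, Proposition 2.6].
- **Koot** [K] gave another proof for operator systems. It combines the Davidson–Kennedy theorem on boundary representations [DK], Hopenwasser's theorem on their tensor products [Ho], and a lemma of Lazar, which he proves using Kirchberg's slice lemma.

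### What is new

Let $X$ be a subspace of a C\*-algebra $C$. An ideal $J$ of $C$ is a *boundary ideal* for $X$ if $C\to C/J$ is completely isometric on $X$. We prove the following statement directly.

**Theorem B.** *Let $X\subset C$ and $Y\subset D$ be arbitrary subspaces of C\*-algebras. If neither has a nonzero boundary ideal, then $X\odot Y$ has no nonzero boundary ideal in $C\otimes D$.*

The new step is a short observation. If matrices $a$ and $b$ lose norm modulo ideals $I_1$ and $I_2$, then $a\otimes b$ loses norm modulo $I_1\otimes I_2$, as one sees by taking powers of $a^*a\otimes b^*b$. This replaces all the dilation theory in [BR] and [K].

The other ingredient, also used by Koot, is the known fact that a nonzero ideal of $C\otimes D$ contains a nonzero elementary tensor. We prove it from scratch, without pure states, so no difficulty is passed to a citation. I have not seen the case of Theorem A with only one cai stated before.

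Section 2 is the complete proof of Theorems A and B. Since [BR] does not single out a main theorem, Section 3 also proves its other three theorems, including the Busby classification.

## 2. The tensor product theorem

Represent $C$ and $D$ faithfully on Hilbert spaces, so that $C\otimes D$ acts on their tensor product. Scalars denote multiples of the identity operator. The positive part $s_+$ of a selfadjoint operator $s$ satisfies $s_+ss_+=s_+^3$, and it vanishes only if $s\le0$. If $s\in C$ and $\lambda\ge0$, then $(s-\lambda)_+\in C$, even when $C$ has no unit.

The following lemma is usually deduced from Kirchberg's slice lemma [R, Lemma 4.1.9]. Our proof follows Kirchberg's outline, but replaces excision of pure states by taking positive parts finitely many times.

**Lemma 1.** *Every nonzero ideal $J$ of $C\otimes D$ contains a nonzero elementary tensor.*

*Proof.* Take a nonzero $x\ge0$ in $J$. Its square root cannot annihilate all product vectors. So after scaling $x$, there are unit vectors $\xi,\eta$ with $\langle x(\xi\otimes\eta),\xi\otimes\eta\rangle>4$. Choose a selfadjoint $y\in C\odot D$ with $\|x-y\|\le1$, and write
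$$y=\sum_{i=1}^n c_i\otimes d_i,\qquad c_i=c_i^*,\quad d_i\ge0,\quad \sum_i\|d_i\|\le1.$$
(Write $y$ with selfadjoint factors, split the second factors into positive and negative parts, and move scalars to the first factors.)

Put $h=\sum_i\langle d_i\eta,\eta\rangle c_i$. Then $\langle h\xi,\xi\rangle>3$, so $z=(h-3)_+$ is a nonzero element of $C$ with
$$z^*hz\ge3z^*z. \tag{1}$$

We now modify $z$, keeping it nonzero and keeping (1), so that for some integers $k_i$,
$$k_i\,z^*z\le z^*c_iz\le(k_i+1)\,z^*z\qquad(1\le i\le n). \tag{2}$$
Inequalities of the forms (1) and (2) persist when $z$ is replaced by $zw$, so we can treat one index at a time. The inequality $z^*c_iz\le kz^*z$ holds for $k\ge\|c_i\|$ and fails for $k<-\|c_i\|$. Let $k_i$ be the largest integer for which it fails, and put $w=(z^*(c_i-k_i)z)_+\ne0$. Then
$$(zw)^*(c_i-k_i)(zw)=w^3.$$
So $zw$ is nonzero and satisfies (2) for this index.

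Put $d=\sum_i k_id_i$. By (1) and the upper bounds in (2),
$$3z^*z\le z^*hz\le(\langle d\eta,\eta\rangle+1)\,z^*z.$$
Hence $\langle d\eta,\eta\rangle\ge2$, and $v=(d-1)_+$ is a nonzero element of $D$. By $x\ge y-1$ and the lower bounds in (2),
$$(z\otimes v)^*x(z\otimes v)\ \ge\ z^*z\otimes v(d-1)v\ =\ z^*z\otimes v^3\ \ge\ 0.$$
The left side vanishes modulo $J$. Therefore so does the nonzero tensor $z^*z\otimes v^3$. ∎

**Proof of Theorem B.** Let $J$ be a nonzero ideal of $C\otimes D$, and let $q$ denote the quotient map at every matrix level. Take $0\ne c\otimes d\in J$. The ideals $I_1\subset C$ and $I_2\subset D$ generated by $c$ and $d$ satisfy $I_1\odot I_2\subset J$.

These ideals are nonzero, so they are not boundary ideals. Thus there are $a\in M_m(X)$ and $b\in M_n(Y)$ of norm one whose images modulo $M_m(I_1)$ and $M_n(I_2)$ have norm less than one.

As $k\to\infty$, the distance from $(a^*a)^k$ to $M_m(I_1)$ tends to zero, and so does the distance from $(b^*b)^k$ to $M_n(I_2)$. Both sequences are bounded, so the distance from their tensor product to $M_{mn}(J)$ tends to zero. By the C\*-identity,
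$$\|q(a\otimes b)\|^{2k}=\big\|q\big((a^*a)^k\otimes(b^*b)^k\big)\big\|\longrightarrow0.$$
Hence $\|q(a\otimes b)\|<1=\|a\otimes b\|$. Since $a\otimes b\in M_{mn}(X\odot Y)$, the ideal $J$ is not a boundary ideal. ∎

**Proof of Theorem A.** Put $C=C^*_e(A)$ and $D=C^*_e(B)$.

We first check that $C\otimes D$ is a cover of $A\otimes B$, that is, that it equals the C\*-algebra $G$ generated by $A\odot B$. For operator systems this is clear, because $G$ contains $A\otimes1$ and $1\otimes B$.

For algebras, say $A$ has a cai $(e_t)$. We have the standard limits
$$e_t^*a\to a,\qquad ae_t^*\to a\qquad(a\in A). \tag{3}$$
Indeed, a contraction $e$ satisfies $(1-e)(1-e)^*\le(1-e)+(1-e)^*$, whence $\|a-e^*a\|^2\le2\|a\|\,\|a-ea\|$. The second limit is symmetric.

The closed subspace $\{d\in D:A\otimes d\subset G\}$ contains $B$. It is an ideal of $D$: multiply $a\otimes d$ on either side by $e_t\otimes b$ or its adjoint, where $b\in B$, and take limits. So it equals $D$. Now $\{c\in C:c\otimes D\subset G\}$ contains $A$, and it is a C\*-subalgebra because products span $D$. So it equals $C$, and $G=C\otimes D$.

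If $I$ is a boundary ideal for $A$ in $C$, then $C/I$ is a cover of $A$. The composite $C\to C/I\to C^*_e(A)=C$ fixes $A$, so it is the identity, and $I=0$. The same holds for $B$ in $D$.

Finally, the kernel of the canonical surjection $C\otimes D\to C^*_e(A\otimes B)$ is a boundary ideal for $A\odot B$. By Theorem B it is zero. ∎

**Remark.** The remaining cai cannot be dropped. Take $A=B=\mathbb Ce_{12}\subset M_2$. Each of $A$, $B$ and $A\otimes B$ generates a copy of the simple algebra $M_2$. All three envelopes are therefore $M_2$, and the formula fails.

## 3. The extension theorems

The algebraic arguments in this section are the classical ones of Busby [Bu] and Eilers–Loring–Pedersen [ELP]. For nonselfadjoint algebras, the additional work is to control matrix norms. In [BR] this is done by decomposing second duals and proving a five lemma. We use two direct estimates, (4) and (5), instead. The simplification is more modest than in Section 2.

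A *morphism* is a completely contractive homomorphism. It is *proper* if it takes some cai to a cai. Let $A$ be an operator algebra with a cai $(e_t)$. We use these basic properties of its multiplier algebra [BLM, §2.6]:

- $M(A)$ is a unital operator algebra containing $A$ as an ideal, and $mA=0$ implies $m=0$.
- If $A$ is an ideal of $B$, the identity map of $A$ extends to a unique morphism $\sigma:B\to M(A)$.
- A proper morphism $\mu:A_1\to A_2$ extends to a morphism $\bar\mu:M(A_1)\to M(A_2)$, which is completely isometric if $\mu$ is.

Write $\pi:M(A)\to Q(A)=M(A)/A$ for the quotient map, and $\tilde\mu:Q(A_1)\to Q(A_2)$ for the map induced by $\bar\mu$.

An *extension* of an operator algebra $C$ by $A$ is an operator algebra $B\supset A$ with a complete quotient morphism $\beta:B\to C$ whose kernel is $A$. Its *Busby invariant* is the morphism $\tau:C\to Q(A)$ defined by $\tau\beta=\pi\sigma$. A *strong isomorphism* of extensions is a completely isometric isomorphism inducing the identity on $A$ and $C$.

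**Theorem C** ([BR, Theorem 3.3 and Proposition 3.1]). *The Busby invariant is a bijection from strong isomorphism classes of extensions onto morphisms $C\to Q(A)$. Moreover:*

1. *The extension splits if and only if $\tau=\pi\eta$ for a morphism $\eta:C\to M(A)$.*
2. *If $C$ is unital, then $B$ is unital if and only if $\tau$ is unital.*
3. *$B$ has a cai if and only if $C$ has one.*

*Proof.* Let $B\subset B(H)$ be an extension, and let $p$ be the projection onto the closed span of $AH$. Then $e_t^*(1-p)=0$, so $A(1-p)=0$ by (3). Hence $A=pAp$ and $e_t\to p$ strongly. For $b\in B$ we have $be_t,e_tb\in A$, so $bp=pbp=pb$. Also,
$$\|bp\|\le\sup_t\|be_t\|\le\|\sigma(b)\|,\qquad \|b(1-p)\|\le\inf_{a\in A}\|b+a\|=\|\beta(b)\|.$$
The same estimates hold for matrices. Since $\sigma$ and $\beta$ are completely contractive, we obtain
$$\|b\|=\max\{\|\sigma(b)\|,\|\beta(b)\|\}\qquad(b\in M_n(B)). \tag{4}$$

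For any morphism $\tau:C\to Q(A)$, put
$$P_\tau=\{(m,c)\in M(A)\oplus^\infty C:\pi(m)=\tau(c)\}.$$
If $c\in M_n(C)$ has norm less than one, then $\tau(c)$ has a lift of norm less than one. So $(m,c)\mapsto c$ is a complete quotient map with kernel $A\oplus0$. Thus $P_\tau$ is an extension. Its invariant is $\tau$, because $\sigma(m,c)=m$.

If $B$ is any extension with invariant $\tau$, then $(\sigma,\beta):B\to P_\tau$ is completely isometric by (4). Its range contains $A\oplus0$ and maps onto $C$, so it is a strong isomorphism. Strongly isomorphic extensions have the same invariant, by uniqueness of $\sigma$. This proves the bijection.

The splittings of $P_\tau$ are exactly the maps $c\mapsto(\eta(c),c)$ with $\eta$ a morphism and $\pi\eta=\tau$. This gives part 1. An identity of $P_\tau$ must be $(1,1)$, which gives part 2.

For part 3, a cai of $B$ maps to a cai of $C$. For the converse we argue as in [BR]. Use the universal representation of a C\*-algebra containing $B$, so that $B^{**}$ is the weak\* closure of $B$. Lift a cai of $C$, scaled to have norms less than one, to contractions $g_s\in B$. Let $g$ be a weak\* cluster point of $(g_s)$. The estimate above gives
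$$(g_sb-b)(1-p)\to0,\qquad (bg_s-b)(1-p)\to0\qquad(b\in B).$$
Hence the contraction $p+g(1-p)\in B^{**}$ acts as an identity on $B$. By Goldstine's theorem, $B$ has a contractive weak approximate identity, and convex combinations give a cai. ∎

**Corollary D** ([BR, Theorem 3.4]). *For $i=1,2$, let $B_i$ be an extension of $C_i$ by $A_i$ with invariant $\tau_i$. Let $\mu:A_1\to A_2$ and $\nu:C_1\to C_2$ be morphisms, with $\mu$ proper. A morphism $\rho:B_1\to B_2$ inducing $\mu$ and $\nu$ exists if and only if $\tilde\mu\tau_1=\tau_2\nu$. It is then unique.*

*Proof.* Take $B_i=P_{\tau_i}$. If $\rho(m,c)=(m',\nu(c))$, then $m'\mu(a)=\mu(ma)=\bar\mu(m)\mu(a)$ for all $a\in A_1$. Properness gives $m'=\bar\mu(m)$. So the only candidate for $\rho$ is $\bar\mu\oplus\nu$. It maps $P_{\tau_1}$ into $P_{\tau_2}$ exactly when $\tilde\mu\tau_1=\tau_2\nu$. ∎

A *subextension* is an extension obtained by restricting a given one to closed subalgebras of its three terms.

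**Theorem E** ([BR, Theorem 3.7]). *Let $\beta:E\to F$ be an extension with kernel $D$ and invariant $\tau$. Let $A\subset D$ be a closed subalgebra containing a cai $(e_t)$ of $D$, and put*
$$N=\{b\in E:bA+Ab\subset A\}.$$
*Subextensions with first term $A$ correspond bijectively to closed subalgebras $C\subset\beta(N)$, with middle term $N\cap\beta^{-1}(C)$. The canonical map $j:Q(A)\to Q(D)$ is completely isometric, and the invariant $\tau'$ of the subextension satisfies $j\tau'=\tau|_C$.*

*Proof.* We claim that
$$\operatorname{dist}(b,M_n(A))=\operatorname{dist}(b,M_n(D))\qquad(b\in M_n(N)). \tag{5}$$
We borrow a peak-function device from uniform algebras. Represent $E$ on a Hilbert space, fix $0<r<1$, and put
$$u_t=(1-e_t)(1-re_t)^{-1}\in1+A.$$
Then $\|u_t\|\le r^{-1/2}$, because
$$\|(1-re_t)\xi\|^2-r\|(1-e_t)\xi\|^2=(1-r)(\|\xi\|^2-r\|e_t\xi\|^2)\ge0.$$
For $d\in M_n(D)$, multiplying entrywise, we have $\|du_t\|\le\|d-de_t\|/(1-r)\to0$. Since $bu_t\in b+M_n(A)$,
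$$\operatorname{dist}(b,M_n(A))\le\|bu_t\|\le r^{-1/2}\|b+d\|+\|du_t\|.$$
Take the limit in $t$ and then let $r\to1$. This proves the nontrivial inequality in (5).

By (5), $\beta$ induces a completely isometric isomorphism $N/A\to\beta(N)$. So every closed algebra between $A$ and $N$ gives a subextension, and these algebras correspond bijectively to the closed subalgebras of $\beta(N)$. Conversely, the middle term of a subextension with first term $A$ contains $A$ as an ideal, so it lies in $N$.

Applying (5) to the extension $M(D)\to Q(D)$, with $M(A)\subset M(D)$, shows that $j$ is completely isometric. The multipliers of $A$ and of $D$ defined by an element of $N$ agree on the common cai, so they coincide in $M(D)$. This gives $j\tau'=\tau|_C$. ∎

By part 3 of Theorem C, the correspondences in Theorems C and E also hold within the category of algebras with a cai, as in [BR].
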